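\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\AI}{A_\infty}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{Strict finite group actions on integral Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

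\begin{abstract}
We construct strictly equivariant Fukaya categories over $\Z$, with morphism spaces of finite rank, for finite group actions on graded exact symplectic manifolds. This removes the characteristic zero hypothesis from a theorem of Cho and Hong, and allows all spin profiles in one category. The category has a normal form which is unique up to equivariant equivalence. We also show that the action can be taken to be the geometric one on Floer generators, after adding finitely many cancelling pairs. For cyclic groups of prime power order, and in several other cases, these pairs can be created by invariant Hamiltonians. An example for each prime $p$ shows that they cannot be omitted in characteristic $p$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A finite group $G$ acting on an exact symplectic manifold $M$ acts on the Floer cohomology of invariant Lagrangian submanifolds, up to signs coming from spin structures. It is harder to make it act on the Fukaya category, because invariant Floer data are usually not regular. Cho and Hong \cite[Theorem 1.1]{CH} encoded the signs in a class in $H^2(G;\Z/2)$, the {\em spin profile}. For branes with a fixed profile, and over a field containing $\Q$, they obtained an action on the Floer cochain groups and $\AI$-operations with
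\begin{equation}\label{eq:strict}
m_k(gx_1,\dots,gx_k)=g\,m_k(x_1,\dots,x_k),\qquad k\geq1.
\end{equation}
Their proof uses a lemma of Seidel \cite{Se2} which requires dividing by $|G|$. In this paper we prove the theorem over $\Z$, and hence over every commutative ring.

Here are the results. In Section \ref{sec:dg} we make $G$ act on a dg version $\CB$ of the Fukaya category, whose morphism spaces have infinite rank. A {\em finite model} is an $\AI$-category with morphism spaces free of finite rank over $\Z$, which satisfies \eqref{eq:strict} and has an equivariant quasi-isomorphism to $\CB$. If two branes have different spin profiles, the action on their morphisms is projective, with cocycle given by the difference of the profiles.

\begin{theorem}[see Sections \ref{sec:transfer} and \ref{sec:ham}]\label{thm:A}
Let $G$ be any finite group acting on $M$.
\begin{enumerate}
\item There is a finite model $\CX$ whose objects are all equivariant branes, of all spin profiles, and whose morphism spaces are projective over the (twisted) group ring in every nonzero degree.
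\item Any two such models are related by an equivariant $\AI$-functor which is the identity on objects and whose linear terms are equivariant chain homotopy equivalences.
\item Fix $s\in H^2(G;\Z/2)$. For suitable regular Floer data, the Floer complexes $CF^*(L_0,L_1;\Z)$ of all $s$-equivariant branes, with their Floer differentials, are the morphism complexes of a finite model.
\end{enumerate}
\end{theorem}

Part (3) is the statement of Cho and Hong with integer coefficients. As in their proof, the action on cochains is produced algebraically. But if a Hamiltonian $H$ is $G$-invariant, the graded group $CF^*(L_0,L_1;H)$ already has a {\em geometric action}, which permutes the chords and their orientation spaces. One would like \eqref{eq:strict} to hold for this action.

We call the action on $M$ {\em tame} if each $T_xM$ contains a nonzero subrepresentation on which the stabilizer $G_x$ acts either trivially, or freely away from the origin. This is automatic unless $x$ is an isolated point of $M^{G_x}$.

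\begin{theorem}[see Sections \ref{sec:perm} and \ref{sec:ham}]\label{thm:B}
Fix $s\in H^2(G;\Z/2)$ and consider $s$-equivariant branes.
\begin{enumerate}
\item Choose any invariant nondegenerate Hamiltonian $H_{01}$ for each pair. There is a finite model with morphism spaces
$$CF^*(L_0,L_1;H_{01})\oplus P_{01}\oplus P_{01}[1],$$
where the action on the first summand is geometric and $P_{01}$ is a graded signed permutation module of finite rank.
\item The invariant Hamiltonians can be chosen so that every $P_{01}$ is zero, in each of the following cases:
\begin{enumerate}
\item $G$ is cyclic of prime power order, or a generalized quaternion group;
\item $G$ is arbitrary, the action is tame, and we restrict to a finite set of branes.
\end{enumerate}
\end{enumerate}
\end{theorem}

The next result shows that in general one must either add generators or change the Hamiltonians.

\begin{theorem}[see Section \ref{sec:example}]\label{thm:C}
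Let $R$ be a commutative ring.
\begin{enumerate}
\item Suppose that invariant nondegenerate Hamiltonians are given and that the stabilizers of all their chords have orders invertible in $R$. Then the groups $CF^*(L_0,L_1;H_{01})\otimes R$, with the geometric action, carry an $\AI$-structure which satisfies \eqref{eq:strict} and is equivariantly quasi-isomorphic to $\CX\otimes R$.
\item If a prime $p$ is not invertible in $R$, this conclusion fails, already for $m_1$, for some action of $\Z/p$ on the cotangent bundle of a closed $3$-manifold and some invariant Hamiltonian.
\end{enumerate}
\end{theorem}

We have not proved Theorem \ref{thm:B}(2) for an arbitrary group and all branes at once, and we know no counterexample. The operations in Theorem \ref{thm:B}, including $m_1$, are obtained by algebraic transfer and are not counts of curves for invariant data. We use the $\Z$-grading in an essential way, and do not treat the non-exact case.

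\subsection{Earlier work}
Strict actions are treated for $\Z/2$ in \cite[Section 14]{Se1}, and in characteristic zero in \cite{Se2}, \cite{CH} and \cite[Appendix B]{Sh}. Homotopy coherent actions on wrapped categories are constructed in \cite{OT}. Wrapped categories of global quotients, with Lagrangians avoiding the singular locus, are studied in \cite{HKTY}.

For one pair of Lagrangians, Hendricks, Lipshitz and Sarkar \cite{HLS} define an equivariant complex of infinite rank over $\F_2$. Under stable normal triviality hypotheses, finite equivariant complexes were obtained by Seidel and Smith \cite{SS} for involutions, and by Bao, Lawson and Mak \cite{BLM} for odd prime order, the latter over $\Z$. These works concern the differential and not the higher operations. Bao and Honda \cite{BH} propose an integral equivariant differential on the unmodified intersection points. Theorem \ref{thm:C}(2) shows that no such differential computes the Borel theory in general, and we do not use their construction.

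\subsection{Windows}
A finite model cannot in general consist of projective modules, so the usual homotopy transfer does not apply. Our main observation is that it suffices to control the degrees in which the non-projective terms occur. If they lie in a {\em window} $[-2N,-N]$, with the same $N\geq0$ for all pairs, then every obstruction to the transfer vanishes for degree reasons. For $N=0$ such complexes always exist. For Theorem \ref{thm:B} we must find them among signed permutation complexes, with $N$ independent of the pair.

Several ingredients come from elsewhere. Labelling objects so that $G$ acts freely is Seidel's device \cite{Se2}, also used in \cite{CH}. The transfer argument follows Kadeishvili \cite{Ka}; see \cite{Bur} for a version over rings. Lemma \ref{lem:standard} is a form of maximal Cohen--Macaulay approximation \cite{Bu}. Lifting morphisms to permutation complexes with enough free terms is an idea of Balmer, Benson and Gallauer \cite{BB,BG}, and our removal of direct summands is modelled on Thomason \cite{Th}. Replacing a fixed generator by the cells of a sphere occurs in \cite{Ma,BL,BLM}, and twisting near fixed points occurs in \cite{SS}.

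\subsection*{Notations and Conventions}
$M$ is a connected Liouville domain of positive dimension. The group $G$ acts effectively. It preserves the Liouville form, a compatible almost complex structure which is convex at the boundary, and a quadratic complex volume form. Lagrangians are closed, nonempty, exact and contained in the interior. We use Floer theory as set up in \cite[Sections 8--12]{Se1}, taking the signed counts in $\Z$. Gradings are cohomological, and $X[1]^j=X^{j+1}$.

\section{Equivariant branes and a dg model}\label{sec:dg}
\subsection{Equivariant branes}
\begin{definition}
An {\em equivariant brane} is an invariant Lagrangian $L$ with an invariant grading, a Pin structure, and lifts $T_g$ of the elements of $G$ to that structure such that $T_1=1$ and $T_gT_h=c_L(g,h)T_{gh}$. The sign $c_L(g,h)$ is required to be constant on $L$. The class of the cocycle $c_L$ is the spin profile.
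\end{definition}
When we speak of $s$-equivariant branes, we fix a cocycle representing $s$ and normalize the lifts so that every $c_L$ equals it.

The lifts induce maps of orientation spaces which satisfy the group law up to the cocycle $c_{L_0}c_{L_1}$; see \cite[Section 6]{CH}. We write $\Lambda$ for the group ring over $\Z$ twisted by this cocycle. Thus $\Lambda=\Z G$ for a pair of $s$-equivariant branes. An {\em equivariant $\AI$-category} has equivariant branes as objects, graded modules over these rings as morphism spaces, and operations satisfying \eqref{eq:strict}. The cocycles cancel so that this equation makes sense. Equivariant functors are defined likewise.

For an invariant nondegenerate Hamiltonian we have
$$CF^*(L_0,L_1;H)=\bigoplus_{Gx}C_x,\qquad C_x=\Ind_{G_x}^G|o(x)|_\Z,$$
where the sum is over orbits of chords and $C_x$ lies in the degree of $x$. Moving one Lagrangian by the flow of $H$, we will often assume that $H=0$ and that $L_0$ and $L_1$ are transverse. Then $T_xM\cong T_xL_0\otimes\C$, so $G_x$ acts faithfully on $T_xL_0$.

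\begin{lemma}\label{lem:chart}
Every pair has an invariant nondegenerate Hamiltonian. At a transverse intersection point $x$, with $V=T_xL_0$, there is a $G_x$-equivariant Darboux chart in $V\otimes\C$ in which $L_0=V$ and $L_1=iV$.
\end{lemma}
\begin{proof}
At any intersection point, a generic rotation $e^{i\theta}T_xL_0$ is invariant and transverse to both tangent spaces. Use it as the fibre in an equivariant Weinstein chart for $L_0$. Then $L_1$ is locally the graph of the differential of an invariant function. Invariant Morse functions are dense \cite{Wa}, so finitely many successive small local perturbations give transversality. At a transverse point use $T_xL_1$ as the fibre. Then $L_1$ is a graph over the fibre, and a shear fixing $L_0$ straightens it.
\end{proof}

\subsection{The dg model}
Let $\CI$ be a free $G$-set with a $G$-invariant surjection to the set of equivariant branes. Its elements are called {\em labels}. Form the Fukaya category whose objects are the labels together with the unlabelled branes, and let $G$ fix the unlabelled objects. Call a tuple of at least two objects {\em admissible} if all its entries, except possibly the last, are labels.

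The group acts freely on admissible tuples, and the tuples which occur in the boundary of their moduli spaces are again admissible. In the inductive choice of regular Floer and perturbation data \cite[Section 9]{Se1}, we can therefore choose data for one admissible tuple in each orbit and transport them by $G$. We make arbitrary consistent regular choices for the other tuples. The full subcategory $\mathcal D$ on $\CI$, and the $\mathcal D$-modules $\CY_L=CF^*(-,L)$, are then strictly equivariant.

\begin{definition}
The dg category $\CB$ has the equivariant branes as objects, and $\CB(L_0,L_1)=\hom_{\mathrm{mod}\text{-}\mathcal D}(\CY_{L_0},\CY_{L_1})$.
\end{definition}
Explicitly, $\CB(L_0,L_1)$ is the product, over $d\geq0$ and labels $Z_0,\dots,Z_d$, of
$$\Hom\big(CF^*(Z_d,L_0)\otimes CF^*(Z_{d-1},Z_d)\otimes\cdots\otimes CF^*(Z_0,Z_1),\,CF^*(Z_0,L_1)\big)[-d].$$
The group acts by conjugation. The cocycles of the labels cancel in pairs, so $\CB$ is an equivariant dg category.

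\begin{lemma}\label{lem:dg}
\begin{enumerate}
\item Let $Z$ be a label of $L_0$, and let $e\in CF^0(Z,L_0)$ represent the unit. Evaluation at $e$ is a quasi-isomorphism $\CB(L_0,L_1)\to CF^*(Z,L_1)$.
\item Let $T$ be a bounded complex of $\Lambda$-modules which are free over $\Z$. Then $\Hom_\Lambda(T,\CB(L_0,L_1))$ computes $\RHom_\Lambda(T,\CB(L_0,L_1))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is the Yoneda lemma \cite[Section (2g)]{Se1}. We recall why it holds over $\Z$, for any cohomologically unital module $\mathcal M$ whose values are bounded free complexes. The cone of the Yoneda map $\mathcal M(Z)\to\hom(\CY_Z,\mathcal M)$ consists of multilinear maps on composable words ending at $Z$, including the empty word. Let $\kappa$ insert a unit cocycle at that end. Then $\partial\kappa+\kappa\partial$ preserves the complete filtration by length. On each quotient it is, up to sign, multiplication by the unit in one variable, which is a chain homotopy equivalence. Thus a null-homotopic map is a quasi-isomorphism, and the cone is acyclic.

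The class of $e$ gives an objectwise homotopy equivalence $\CY_Z\to\CY_{L_0}$. By the length filtration, it induces a quasi-isomorphism on $\hom(-,\mathcal M)$. Finally, evaluation at the unit inverts the Yoneda map on cohomology.

(2) Let $N$ be the cone of a bounded above projective resolution of $T$. It is contractible over $\Z$. Since $G$ acts freely on tuples of labels, each quotient of the length filtration is coinduced from a complex $B$ of abelian groups. So $\Hom_\Lambda(N,\CB(L_0,L_1))$ has a complete filtration with acyclic quotients $\Hom_\Z(N,B)$, and is acyclic.
\end{proof}

By (1), the Yoneda functor from the ordinary Fukaya category to $\CB$ is a quasi-isomorphism. The induced action on $HF^*$ is push-forward followed by continuation, as in \cite{CH}. Also by (1), restriction to an invariant subset of $\CI$ which contains a label of $L_0$ is an equivariant quasi-isomorphism on $\CB(L_0,-)$. Any two choices of labels and data are contained in a third. Hence $\CB$ is independent of the choices, up to equivariant quasi-isomorphism.

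\section{Windows and equivariant transfer}\label{sec:transfer}
\subsection{Finite complexes}
A {\em lattice} is a $\Lambda$-module which is free of finite rank over $\Z$. A {\em finite complex} is a bounded complex of lattices. We write $\simeq$ for isomorphism in the derived category $D(\Lambda)$. The tensor product or $\Hom_\Z$ of two lattices is projective if one of them is, and projective $\Z G$-modules have no higher group cohomology. The lemmas of this section also hold with $\Z$ replaced by a subring of $\Q$.

\begin{definition}
A finite complex $X$ has {\em window} $[a,b]$, of {\em length} $b-a$, if $X^j$ is projective for all $j\notin[a,b]$.
\end{definition}
Windows add under tensor product. A complex of projectives has every window.

\begin{lemma}\label{lem:compare}
Let $T$ and $X$ have windows $[a,b]$ and $[a',b']$. The cone of
$$\Hom_\Lambda(T,X)\to\RHom_\Lambda(T,X)$$
has no cohomology in degrees $\leq a'-b$. In particular, if $b\leq a'$, every morphism $T\to X$ in $D(\Lambda)$ is represented by an equivariant chain map, unique up to equivariant homotopy.
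\end{lemma}
\begin{proof}
Put $Y=\Hom_\Z(T,X)$. The map in question is $Y^G\to R\Gamma(G,Y)$. Filtering $Y$ by degree shows that the cohomology of the cone is built from the groups $H^i(G;Y^j)$ with $i\geq1$, placed in degree $i+j$. These vanish for $j<a'-b$, because $Y^j$ is then projective.
\end{proof}

\begin{lemma}\label{lem:standard}
Every object of $D(\Lambda)$ with finitely generated total cohomology is isomorphic to a finite complex whose terms in nonzero degrees are free.
\end{lemma}
\begin{proof}
Take a bounded above resolution by finitely generated free modules, and truncate it canonically in a degree $m<0$ below all the cohomology. The new lowest term embeds in the next one, so it is a lattice. We obtain a finite complex $X$ which is free outside degree $m$.

The map $x\mapsto\sum_g g\otimes x$ embeds $X^m$ in the free module $F=\Z G\otimes X^m$, with a lattice $Q$ as cokernel. Replace $X^m$ by $F$, and $X^{m+1}$ by the pushout $(F\oplus X^{m+1})/X^m$. The resulting finite complex contains $X$, with acyclic quotient $Q\xrightarrow{1}Q$, and is free outside degree $m+1$. Repeat until $m=0$.
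\end{proof}

A {\em filtration} of $A\in D(\Lambda)$ with quotients $A_1,\dots,A_r$ is a sequence of exact triangles $F_{i-1}\to F_i\to A_i$ with $F_0=0$ and $F_r=A$.

\begin{lemma}\label{lem:glue}
Suppose that $A_i\simeq X_i$, where $X_i$ has window $[a_i,b_i]$ and $b_i<a_{i-1}$. Then $A$ is isomorphic to a finite complex with underlying graded module $\bigoplus X_i$.
\end{lemma}
\begin{proof}
By induction, $F_{i-1}$ is represented by a complex with window $[a_{i-1},b_1]$. The attaching morphism $X_i[-1]\to F_{i-1}$ is a chain map by Lemma \ref{lem:compare}. Take its cone.
\end{proof}

\subsection{Transfer of the operations}
Let $\CA$ be an equivariant $\AI$-category, and let $f_1:X(L_0,L_1)\to\CA(L_0,L_1)$ be equivariant chain maps. For a tuple $L_0,\dots,L_d$ and a complex $T$ of modules over the ring of $(L_0,L_d)$, put
$$E(T)=\Hom_\Lambda\Big(T,\ \Cone\big(f_1:X(L_0,L_d)\to\CA(L_0,L_d)\big)\Big).$$
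Write $X^{\otimes d}$ for the tensor product of the complexes $X(L_{i-1},L_i)$.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item Suppose that $H^{2-d}E(X^{\otimes d})=0$ for all tuples with $d\geq2$. Then the differentials extend to an equivariant $\AI$-category $\CX$, and $f_1$ extends to an equivariant functor $f:\CX\to\CA$.
\item Let $f':\CX'\to\CA$ be another equivariant functor which is the identity on objects. Suppose that $H^{1-d}E(X'^{\otimes d})=0$ for all tuples with $d\geq1$. Then there is an equivariant functor $\phi:\CX'\to\CX$ with $f\phi$ equivariantly homotopic to $f'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work on reduced bar coalgebras, where the differential of $E$ is
$$(u,v)\mapsto(-\partial u,\ \partial v+f_1u).$$
All the maps below are equivariant.

(1) Suppose that the components of arity less than $d$ are given and satisfy their equations. Let $b$ and $F$ be the coderivation and the coalgebra map which they define. Then $b^2$ is a coderivation, and $W=b_\CA F-Fb$ is a coderivation along $F$. Both vanish on words of length less than $d$. So on words of length $d$ they are maps $u$ and $v$ with values in words of length one. The identities $bb^2=b^2b$ and $b_\CA W+Wb=-Fb^2$ say that $(u,v)$ is a cocycle of $E(X^{\otimes d})$. Its degree, before the bar shifts, is $2-d$. Adding components $m_d$ and $f_d$ changes it by the coboundary of $(-m_d,f_d)$. We can therefore make it zero.

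(2) Suppose that a coalgebra map $\Phi$ and an $(F',F\Phi)$-coderivation $h$ of degree $-1$ have been chosen so that
$$U=b\Phi-\Phi b',\qquad W=F'-F\Phi-b_\CA h-hb'$$
vanish on words of length less than $d$. We have $\Delta W=(F'\otimes W+W\otimes F\Phi+h\otimes FU)\Delta$, and $U$ is a coderivation along $\Phi$. So on words of length $d$ we again get a pair $(u,v)$ with values in length one. It is a cocycle of degree $1-d$, because $bU+Ub'=0$ and $b_\CA W-Wb'=-FU$. Adding components $\phi_d$ and $h_d$ changes it by the coboundary of $(-\phi_d,-h_d)$, which completes the induction.
\end{proof}

\begin{prop}\label{prop:window}
Fix a set of equivariant branes and an integer $N\geq0$. For each pair let $X(L_0,L_1)\simeq\CB(L_0,L_1)$ be a finite complex which is equivariantly homotopy equivalent to one with window $[-2N,-N]$. Then these are the morphism complexes of a finite model.
\end{prop}
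\begin{proof}
By Lemma \ref{lem:dg}(2), the isomorphisms are represented by chain maps $f_1$, and $E(T)$ is quasi-isomorphic to the cone in Lemma \ref{lem:compare}. Up to homotopy equivalence, $X^{\otimes d}$ has window $[-2dN,-dN]$. Hence $E(X^{\otimes d})$ has no cohomology in degrees $\leq(d-2)N$. For $d\geq2$ we have $2-d\leq(d-2)N$, so Lemma \ref{lem:transfer}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1) and (2)]
Part (1) follows from Lemma \ref{lem:standard} and Proposition \ref{prop:window} with $N=0$. For two models with windows $[0,0]$, all the complexes $E(X'^{\otimes d})$ are acyclic in degrees $\leq0$. Lemma \ref{lem:transfer}(2) gives a functor $\phi$. Its linear terms are quasi-isomorphisms, hence equivariant homotopy equivalences by Lemma \ref{lem:compare}. A model for a union of two choices of labels and data is a model for each of them, so the comparison also applies to different choices.
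\end{proof}

Equivariant homotopy equivalences survive taking invariants and changing coefficients. We obtain an integral version of the orbifolded category of \cite{CH}.

\begin{corollary}
For every $s$ and every commutative ring $R$, the $\AI$-category $(\CX\otimes R)^G$ on the $s$-equivariant branes is independent of all choices up to quasi-isomorphism. For $R=\Z$ its morphism spaces have finite rank.
\end{corollary}

\section{The action filtration}
We now relate $\CB$ to the generators of an invariant Hamiltonian.

\begin{prop}\label{prop:filtration}
Let $H$ be an invariant nondegenerate Hamiltonian for $(L_0,L_1)$. Then $\CB(L_0,L_1)$ has a filtration in $D(\Lambda)$ whose quotients are the modules $C_x$, one for each orbit of chords.
\end{prop}
\begin{proof}
{\em Step 1: reduction to $H=0$.} Let $L_1'$ be obtained from $L_1$ by an invariant Hamiltonian isotopy, transporting the brane structure and the lifts. The continuation class in $HF^0(L_1,L_1')$ is invariant, and this Floer cohomology vanishes in negative degrees. So the class defines a morphism $\Z\to\CB(L_1,L_1')$ in $D(\Z G)$. By Lemma \ref{lem:dg}(2) it is represented by an invariant cocycle. Composing with this cocycle gives $\CB(L_0,L_1)\simeq\CB(L_0,L_1')$.

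We may thus assume that $H=0$ and that the Lagrangians are transverse. We use invariant primitives to define actions. After flowing by a small invariant Hamiltonian which is locally constant near $L_0\cap L_1$, distinct orbits have distinct actions.

{\em Step 2: a smaller complex.} We may compute $\CB(L_0,L_1)$ with one new orbit of labels of $L_0$, and choose the data for it as follows. For pairs $(Z,L_1)$ use the zero Hamiltonian. For pairs $(Z,Z')$ and $(Z,L_0)$ use $\epsilon$ times an extension of a Morse function on $L_0$, transported by $G$ as before.

For small $\epsilon$ the latter complexes vanish in negative degrees, so they contain unique unit cocycles $e$. We have $m_2(e,e)=e$, and the higher products of units vanish by degree. The units therefore span an invariant subcategory $\mathcal E$, which is the linearization of a contractible groupoid. They also span an $\mathcal E$-submodule $\CY^0\subset\CY_{L_0}$. Restriction gives an equivariant chain map
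$$\CB(L_0,L_1)\to C:=\hom_{\mathrm{mod}\text{-}\mathcal E}(\CY^0,\CY_{L_1}).$$
It commutes with evaluation at a unit. The proof of Lemma \ref{lem:dg}(1) applies to $\mathcal E$ as well, so this map is a quasi-isomorphism.

{\em Step 3: the filtration.} The $\mathcal E$-module structure of $\CY_{L_1}$ consists of the maps $m_{j+1}(\,\cdot\,,e,\dots,e)$, of degree $1-j$. They vanish for $j>j_0$, where $j_0$ depends only on the degrees of the points of $L_0\cap L_1$.

Choose consistent perturbation data for $\epsilon=1$, multiply their Hamiltonian terms by $\epsilon$, and then make arbitrarily small perturbations for regularity. For $j\leq j_0$ the curvature integrals are uniformly $O(\epsilon)$. So are the actions of the chords occurring in $e$. By the energy identity \cite[Section (8g)]{Se1}, the action filtration is preserved once $\epsilon$ is small compared with the gaps between action values. Thus $\CY_{L_1}$ is filtered by invariant $\mathcal E$-submodules, and each quotient has value $C_x$ at every label.

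Such a quotient lies in one degree, so only $m_2(\,\cdot\,,e)$ acts on it. Represent the unit by counting once-punctured discs with Hamiltonian term $O(\epsilon)$, glue, and scale the resulting Hamiltonian term to zero. This gives a chain homotopy from $m_2(\,\cdot\,,e)$ to a continuation map with zero Hamiltonian term. The curvature stays $O(\epsilon)$, so the homotopy is filtered. The continuation solutions of zero energy are the constant ones, and they are regular. Hence $m_2(\,\cdot\,,e)$ is the identity on $C_x$.

The corresponding quotient of $C$ is now the cochain complex of the contractible simplicial set $EG$ with coefficients in $C_x$, carrying the diagonal action. The inclusion of constant cochains is an equivariant quasi-isomorphism from $C_x$.
\end{proof}

\section{Signed permutation complexes}\label{sec:perm}
In this section all modules are untwisted. Let $\CS$ be a set of lattices. A {\em graded $\CS$-module} is a finite sum of shifts of members of $\CS$, and an {\em $\CS$-complex} is a complex whose underlying graded module is of this form. For arbitrary graded modules we write $X\sim_\CS Y$ if
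\begin{equation}\label{eq:sim}
X\oplus Q\oplus Q[1]\cong Y\oplus P\oplus P[1]
\end{equation}
for some graded $\CS$-modules $P$ and $Q$. This is an equivalence relation compatible with sums. The classes $[X]$ of graded $\CS$-modules form a group in which $[X[1]]=-[X]$. Signed permutation modules are sums of modules induced from characters with values in $\{\pm1\}$.

\subsection{Moving the trivial module}
Let $V\neq0$ be a faithful real representation of a finite group $K$, and put $\CS_V=\{\Z[K/K_v]:v\in V\}$. The pointwise stabilizer of a subspace is the stabilizer of a generic vector in it. So $V$ and its multiples have the same stabilizers, and $\Z K\in\CS_V$.

For $m\geq1$, triangulate the representation sphere $S^W$ of $W=V^{\oplus2m}$ equivariantly \cite{Il}. Let $U_m$ be its cellular chain complex relative to $\infty$, with the $j$-cells in degree $\dim W-j$. Since $K$ preserves the orientation, $U_m\simeq\Z$. The non-free cells have codimension at least $2m$, so $U_m$ has window $[2m,2m\dim V]$. All fixed spheres have even dimension, so the Euler characteristic of $U_m$ in the Burnside ring is $1$. In particular $U_m\sim_{\CS_V}\Z$.

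Put $U_0=\Z$, and let $U_{-m}$ be the dual of $U_m$. If $K$ acts freely on $V\setminus0$, then, for all $m\in\Z$, the complex $U_m$ is free apart from one copy of $\Z$ in degree $2m\dim V$. In general the windows of $U_m$ become longer with $|m|$, and the next lemma repairs this.

\begin{lemma}\label{lem:unit}
There is $w_0$ such that for every $n\in\Z$ there is an $\CS_V$-complex $U\simeq\Z$ with window $[n,n+w_0]$ and $U\sim_{\CS_V}\Z$.
\end{lemma}
\begin{proof}
Embed $K$ in a unitary group $\mathrm U(r)$. For $q\geq1$ let $Y\subset E\mathrm U(r)$ be the preimage of the $q$-skeleton of the Grassmannian $B\mathrm U(r)$. The action of $K$ on $Y$ is free, and $Y/K$ is a bundle of closed manifolds over a finite complex. So $C_*(Y)$ is isomorphic in $D(\Z K)$ to a finite free complex. Its Euler characteristic is zero. The reduced homology $\widetilde H_j(Y)$ vanishes outside $q\leq j\leq q+r^2$, and $K$ acts trivially on it because $\mathrm U(r)$ is connected.

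Use the triangle $C_*(Y)\to\Z\to\widetilde C_*(Y)[1]$. Filter its last term by homology, and resolve each homology group by two trivial lattices. After a shift, we obtain a filtration of $\Z[-q]$ whose quotients are a finite free complex, followed by
$$\Z^{k_1}[e_1],\ \dots,\ \Z^{k_t}[e_t],\qquad t=2(r^2+1).$$
The ranks $k_i$ depend on $q$, but $t$ and the shifts $e_i$ do not.

Choose $m_1\gg\cdots\gg m_t\geq1$, independently of $q$, so that the windows of $U_{m_i}[e_i]$ are disjoint and decreasing. Replace the $i$-th quotient by $U_{m_i}^{\oplus k_i}[e_i]$ and apply Lemma \ref{lem:glue}. This represents $\Z[-q]$ with a window $[a,b]$ independent of $q$. It therefore represents $\Z$ with window $[a-q,b-q]$. The Euler characteristic in the Burnside ring is an integer multiple of $1$, and counting ranks shows that it is $1$.

The dual complexes have windows $[q-b,q-a]$. For large enough $w_0$, every interval of length $w_0$ contains one of these two kinds of windows.
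\end{proof}

\subsection{A uniform bound}
A cyclic $p$-group or a generalized quaternion group has a real representation which is free away from the origin. If it is nontrivial, it has a unique subgroup of prime order, and that subgroup is central.

\begin{prop}\label{prop:uniform}
Let $\CS$ consist of lattices induced from sign characters of subgroups of $G$. Assume that
\begin{enumerate}
\item[(i)] $\CS$ contains all such lattices, or
\item[(ii)] $G$ is a cyclic $p$-group or a generalized quaternion group, and $\Z G\in\CS$.
\end{enumerate}
There is $w$, depending only on $G$, with the following property. Let $A$ have a filtration whose quotients are shifts of members of $\CS$, and let $C$ be their direct sum. Then for every $n$ there is an $\CS$-complex $X\simeq A$ with window $[n,n+w]$ and $X\sim_\CS C$.
\end{prop}
\begin{proof}
If $\CS=\{\Z G\}$, use Lemma \ref{lem:glue}. Otherwise apply Lemma \ref{lem:unit} to the regular representation in case (i), and to a representation free away from the origin in case (ii). In both cases, tensoring with $U$ preserves $\CS$-complexes and their classes. So a window of length $\ell$ can be moved to any position, at the cost of increasing its length to $\ell+w_0$. Moving the window of a source below that of a target, and using Lemma \ref{lem:compare}, we obtain:
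\begin{itemize}
\item[$(*)$] If $X$ and $X'$ are $\CS$-complexes with windows of length $\ell$, the cone of any morphism $X\to X'$ in $D(\Z G)$ is represented by an $\CS$-complex of class $[X']-[X]$ with a window of length $2\ell+w_0+1$.
\end{itemize}
Say that an object has {\em level} at most $\ell$ if it is a direct summand of an $\CS$-complex with a window of length $\ell$. Level is unchanged by shifts and by taking several copies of one object. By $(*)$, the level of a cone is bounded in terms of the levels of the source and target. Below, ``bounded'' means bounded in terms of $G$. There are only finitely many possible sets $\CS$.

{\em Step 1: for a Sylow $p$-subgroup $G_{(p)}$, the module $\F_p[G/G_{(p)}]$ has finite level.} In case (i) it is the cone of $p$ on $\Z[G/G_{(p)}]$. In case (ii), let $p$ be the prime dividing $|G|$. Some member of $\CS$ is induced from a subgroup $K\neq1$, and the cone of $p$ on it is $\F_p[G/K]$. Carlson's theorem \cite{Ca} states that $\F_p$ is a direct summand of a finite $\F_pG$-module filtered by modules induced from elementary abelian $p$-subgroups. Those subgroups lie in $K$, and $K$ is a $p$-group. So the filtration can be refined to one by copies of $\F_p[G/K]$, and $\F_p$ has finite level.

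{\em Step 2: every finite complex $W$ has bounded level.} By Lemma \ref{lem:standard} we may assume that $W$ is free outside degree zero. Put $q=|G|$, and let $\varepsilon:\Z G\otimes W\to W$ be the augmentation. The maps $x\mapsto\sum_g g\otimes x$ and $\varepsilon/q$ exhibit $W$ as a direct summand of
$$\varepsilon^{-1}(qW)\simeq\Cone(\Z G\otimes W\to W/qW)[-1].$$
The complex $\Z G\otimes W$ is free. The parts of $W/qW$ in positive and in negative degrees are represented by finite free complexes. It remains to bound the level of $W^0/qW^0$.

Its $p$-primary part is a direct summand of the module obtained by restricting to $G_{(p)}$ and inducing back, because the index is prime to $p$. The restriction is a module over the finite local ring $(\Z/p^a)[G_{(p)}]$, where $p^a=|G_{(p)}|$. Filter it by powers of the radical. After induction we have a filtration of bounded length by sums of copies of $\F_p[G/G_{(p)}]$. Step 1 now applies.

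{\em Step 3: removal of the direct summand.} If $W\oplus W'$ is an $\CS$-complex in $D(\Z G)$, the cone of its endomorphism $0\oplus1$ is $W\oplus W[1]$. By Step 2 and $(*)$, every $W\oplus W[1]$ is therefore represented by an $\CS$-complex $X_W$ with a window of bounded length.

Let $F_1,\dots,F_r=A$ be the terms of the given filtration, and take $W=F_1\oplus\cdots\oplus F_{r-1}$. The sum of the triangles of the filtration is a triangle $W\to W\oplus A\to C$. Adding $W[1]$ to the first two terms gives a triangle
$$X_W\to X_W\oplus A\to C.$$
Moving each summand of $C$ separately, we represent $C$ with window $[0,w_0]$ without changing its class. By $(*)$, the middle term is represented by an $\CS$-complex of class $[X_W]+[C]$, with a window of bounded length. Now $A$ is the cone of the inclusion $X_W\to X_W\oplus A$. A second use of $(*)$ represents $A$ by an $\CS$-complex of class $[C]$, again with a window of bounded length. Finally, move this window to the required position.
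\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
By Propositions \ref{prop:filtration} and \ref{prop:uniform}(i), each $\CB(L_0,L_1)$ is represented by a signed permutation complex $X$ with window $[-2w,-w]$, such that
$$X\oplus Q\oplus Q[1]\cong CF^*(L_0,L_1;H_{01})\oplus P\oplus P[1]$$
as graded modules. Give the left side the differential of $X\oplus\Cone(1_Q)$. Since $w$ is independent of the pair, Proposition \ref{prop:window} applies.
\end{proof}

\section{Creating generators by invariant Hamiltonians}\label{sec:ham}
Let $L_0$ and $L_1$ be transverse $s$-equivariant branes. For $x\in L_0\cap L_1$ put $K=G_x$ and $V=T_xL_0$. For a complex $Y$ of $K$-lattices put
$$C_x(Y)=\Ind_K^G\big(|o(x)|_\Z\otimes Y\big),$$
with $|o(x)|_\Z$ in the degree of $x$. A {\em modification} is an invariant Hamiltonian isotopy of $L_0$, supported near the orbit $Gx$, after which the Lagrangians are again transverse.

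\begin{lemma}\label{lem:birth}
\begin{enumerate}
\item Let $v\in V\setminus0$ and $j\in\Z$. There is a modification which keeps the germs at all existing intersection points and adds $P\oplus P[1]$ to the graded module $CF^*$, where $P$ has $C_x(\Z[K/K_v])[j]$ as a direct summand.
\item Suppose that $K$ acts freely away from the origin on a subrepresentation $V_0\neq0$ of $V$. For every $m\in\Z$ there is a modification which replaces $C_x$ by $C_x[-2m\dim V_0]\oplus F$, where $F$ is a graded free module of Euler characteristic zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The orientation space, with the action of a stabilizer, is constructed from a path of invariant Lagrangian subspaces and the Pin structures at its ends \cite[Section 11]{Se1}. It is locally constant in families. We compare orientation spaces within a chart from Lemma \ref{lem:chart}, transporting the Pin structures and their lifts along the isotopy. Changing the path within a summand on which the stabilizer acts trivially changes only the degree.

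{\em A twist.} Suppose that $V=V_0\oplus V_1$ as an orthogonal representation. On $V\otimes\C$ take the Hamiltonian $a(\rho_0)b(\rho_1)$, where $\rho_i=|z_i|^2/2$ and $b$ is a cutoff function equal to $1$ near zero. Its flow rotates $z_0$ by the angle $a'b$ and $z_1$ by $ab'$. Any compactly supported profile for $a'$ can be compressed into a short interval, so that $a$ has small support and $|ab'|<\pi/2$. The image of $V$ then meets $iV$ only where $z_1=0$. There it meets $iV$ at the origin and where $a'\in\pi/2+\pi\Z$. Near $z_1=0$ the isotopy is a product, and is trivial in $V_1\otimes\C$.

(2) Choose $a'$ equal to $\pm2\pi m$ near zero. At the origin this inserts a loop of Lagrangian subspaces $e^{i\theta}V_0$, and changes the equivariant index by $\pm V_0^{\oplus2m}$. The determinant of this representation is trivial. With the appropriate sign, the orientation space keeps its character and its degree increases by $2m\dim V_0$. The other intersection points in the chart have trivial stabilizer, so a small invariant perturbation makes them transverse. They contribute a free module, whose Euler characteristic is zero because the intersection number is unchanged.

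(1) First suppose that $V_0$ is a line on which $K$ acts trivially. Let $a'$ start at zero near the origin, rise to $k\pi$, fall to $-k\pi$ and return to zero. Arrange that it crosses each level $\pi/2+l\pi$ in this range transversally, once in each direction. The curve $re^{i\theta(r)}$ has tangent phase $\theta+\arctan(r\theta')$. So, up to one overall sign convention, the two crossings have degrees $l$ and $l+1$ relative to $x$. Each crossing gives two intersection points, with stabilizer $K$ and the same character as $x$. Taking $k$ large, we obtain pairs of copies of $C_x$ in any required adjacent degrees.

For general $v$, it now suffices to create one pair of points in adjacent degrees with stabilizer $K_v$ and the restricted character of $x$. Indeed, $K_v$ fixes the line $\R v$, so the previous construction applies at either new point.

Change coordinates linearly so that $L_1$ is the zero section of $T^*V$ and $L_0$ is the graph of the differential of $|\cdot|^2/2$. Near a small multiple of $v$ there are $K_v$-equivariant coordinates $(t,y)$ in which this function is $t$ plus a constant, and $K_v$ acts orthogonally on $y$. Replace $t$ by
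$$t+\sigma(t)\beta(|y|^2).$$
Here $\sigma\leq0$ has small support, and $\sigma'$ crosses $-1$ transversally at exactly two points and equals $-1$ nowhere else. The function $\beta\geq0$ has small support, $\beta(0)=1$, and $\beta'<0$ wherever $\beta>0$. Keeping $\sigma'$ bounded and making the support of $\sigma$ short enough keeps the graph in the chart.

At a new critical point $\sigma'\beta=-1$. Hence $\sigma<0$ and $\beta>0$, which forces $y=0$. There are exactly two such points. Their Hessians $\sigma''dt^2+2\sigma\beta'(0)|dy|^2$ have indices $0$ and $1$, and $K_v$ fixes the negative direction. These are the required points. The isotopy through graphs is Hamiltonian, and we extend it by $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
The action is tame in case (a) as well. Indeed, a nontrivial stabilizer acts freely, away from the origin, on the complement of the subspace fixed by its subgroup of prime order.

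For each pair start with any invariant nondegenerate Hamiltonian, and reduce to transverse Lagrangians. Let $\CS$ be the set of lattices $C_x(\Z[K/K_v])$, with degrees forgotten, for $x\in L_0\cap L_1$ and $v\in T_xL_0\setminus0$. If the intersection is empty there is nothing to do for this pair. Otherwise $\Z G\in\CS$. Call $x$ {\em isolated} if $V^K=0$. We divide the filtration of Proposition \ref{prop:filtration} into consecutive blocks, and represent each block as follows.

An isolated orbit is a block by itself. By tameness, $V$ has a subrepresentation $V_0\neq0$ which is free away from the origin. We represent $C_x$ by $C_x(U_m)$, with $U_m$ formed from $V_0$. Its window is a single degree, which can be placed in any interval of length $\dim M$. We make the modification of Lemma \ref{lem:birth}(2) with the same $m$. The resulting generators form a module which is $\sim_\CS$-equivalent to $C_x(U_m)$.

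In case (b), every non-isolated orbit is also a block. We represent it by $C_x(U)$, with $U$ from Lemma \ref{lem:unit} for $(K,V)$. Since $V^K\neq0$, every member of $\CS_V$ comes from a nonzero vector. Thus $C_x(U)\sim_\CS C_x$.

In case (a), each maximal run of non-isolated orbits is a block. Its quotients $C_x$ are shifts of members of $\CS$, and we represent it by Proposition \ref{prop:uniform}(ii). The number $k$ of points of $M$ which are isolated in the fixed set of their stabilizer is finite. So there are at most $2k+1$ blocks.

In both cases there are numbers $r$ and $w$, independent of the pair, such that there are at most $r$ blocks and each can be given a window in any interval of length $w$. Put $N=r(w+1)$ and choose disjoint decreasing intervals in $[-2N,-N]$. Lemma \ref{lem:glue} gives a complex $X\simeq\CB(L_0,L_1)$ with window $[-2N,-N]$. After the modifications at the isolated points, $X\sim_\CS CF^*$. That is,
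$$X\oplus Q\oplus Q[1]\cong CF^*\oplus P\oplus P[1].$$
By repeated use of Lemma \ref{lem:birth}(1), further modifications add $P'\oplus P'[1]$ to $CF^*$, where $P'=P\oplus P''$. The new graded module, with its geometric action, is the one underlying $X\oplus\Cone(1_{Q\oplus P''})$. All the isotopies used are invariant, so their composite is generated by an invariant Hamiltonian. Proposition \ref{prop:window} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
Let $X=\CX(L_0,L_1)$. Since $M$ is connected, a Hamiltonian isotopy makes the Lagrangians transverse with nonempty intersection. Apply Lemma \ref{lem:birth}(1) with the trivial group to add $P\oplus P[1]$, where $P$ contains the graded group $X$ as a summand. Choose a regular almost complex structure.

A bounded complex of free abelian groups of finite rank is determined up to isomorphism by its ranks and its cohomology. So the new Floer complex has the form $Y\oplus\Cone(1_X)$. Choose a homotopy equivalence $\phi:X\to Y$ inducing the given identification of cohomology groups. Its mapping cylinder is isomorphic both to $Y\oplus\Cone(1_X)$ and to $X\oplus\Cone(\phi)$. Let $G$ act trivially on the contractible summand $\Cone(\phi)$. The Floer complex is now equivariantly homotopy equivalent to $X$, and Proposition \ref{prop:window} applies with $N=0$.
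\end{proof}

\section{Prescribed Hamiltonians and an example}\label{sec:example}
\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Let $R_0\subset\Q$ be obtained by inverting the orders of the stabilizers of the chords. Each $C_x\otimes R_0$ is projective. Proposition \ref{prop:filtration} and Lemma \ref{lem:glue} give a differential on $CF^*\otimes R_0$ for which it is isomorphic to $\CX(L_0,L_1)\otimes R_0$ in the derived category. Both complexes have window $[0,0]$, so the isomorphism is an equivariant homotopy equivalence. Its cone is contractible, and Lemma \ref{lem:transfer}(1) applies. Tensor the result with $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Passing to a residue field, we may assume that $R=k$ is a field of characteristic $p$. Let $G=\Z/p$ act on $S^1\times\C$ by rotating $\C$, and put $u_0(\theta,v)=\cos\theta+|v|^2$. Remove a regular point $y_0$ of $u_0$ on the axis $S^1\times\{0\}$, and call the complement $Y$.

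Near $y_0$ use the coordinates $(t,v)$, where $t=u_0-u_0(y_0)$, and put $r^2=t^2+|v|^2$. Let $\psi(r)$ vanish for $r\geq\delta$, have $\psi''>0$ for $r<\delta$, and tend to $\infty$ at zero. The function $u=u_0+\psi(r)$ on $Y$ is invariant, proper and bounded below. It has exactly one new critical point, at $v=0$, $t>0$, $\psi'(t)=-1$, and this point is nondegenerate. So $u$ is a Morse function with three critical points, all on the axis.

For $c$ above the critical values, let
$$L=\{(y,z)\in Y\times\R:\ u(y)+z^2=c\}.$$
This closed connected oriented $3$-manifold is the double of $\{u\leq c\}$. It retracts onto that set, which is homotopy equivalent to $S^1\vee S^2$. Hence $\dim H^*(L;k)\geq3$. The fixed set $L^G$ is the double of an interval, so it is one circle. The action extends to a circle action, and therefore preserves every spin structure. Thus the zero section $L$ is an equivariant brane in its disc cotangent bundle.

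The function $z$ on $L$ is an invariant Morse function with six critical points, all fixed. Let $H$ be a small multiple of an invariant extension of $z$, constant on the fibres near $L$. The group acts on each generator by a sign character, so it acts trivially on $CF^*(L,L;H)\otimes k$. With any differential, this complex is isomorphic in $D(kG)$ to a sum of shifted trivial modules.

Tate hypercohomology $\widehat H^0(G;-)$ is one-dimensional on every shift of $k$ and vanishes on free modules. If the complex were isomorphic to $\CX(L,L)\otimes k$, we would therefore have
$$\dim\widehat H^0\big(G;\CX(L,L)\otimes k\big)=\dim H^*(L;k)\geq3.$$

On the other hand, take a Morse function with two critical points on the circle $L^G$. Extend it invariantly, adding the squared normal distance near the circle, and perturb it on the free part of $L$. This gives an invariant nondegenerate Hamiltonian with exactly two non-free chords. By Proposition \ref{prop:filtration}, the same Tate group has dimension at most $2$, a contradiction.
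\end{proof}

\end{document}
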